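\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\Lr}{\mathcal L^r}
\newcommand{\Ar}{\mathcal A^r}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Automatic regularity of homomorphisms]{On the automatic regularity of homomorphisms\\ from algebras of regular operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every bounded homomorphism from $\Ar(X)$ into an arbitrary Banach lattice algebra is preregular, provided $\Ar(X)$ has a bounded approximate identity. The same holds for every homomorphism from $\Lr(X)$ if $X$ is $\ell_p$, $L_p$ or a rearrangement invariant function space with non-trivial Boyd indices. For $X=\ell_p\oplus\ell_q$ with $p<q$, it holds if and only if $X$ is reflexive.
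\end{abstract}

\maketitle

\section{Introduction}

A bounded operator between Banach lattices is seldom regular. The classical results which guarantee regularity, beginning with those of Kantorovich and Vulikh \cite{KV}, require one of the lattices to be an AL- or an AM-space. When the lattices are also algebras, one may hope that multiplicativity of the operator can take the place of such restrictions.

This idea has been pursued by Blanco for the algebra $\Lr(X)$ of regular operators on a Banach lattice $X$, and for the closure $\Ar(X)$ of the finite-rank operators in it. In \cite{Bl1}, $X$ has a subsymmetric basis of atoms and $Y$ is atomic and reflexive. Regularity is proved for homomorphisms $\Ar(X)\to\Ar(Y)$, and for injective homomorphisms $\Lr(X)\to\Lr(Y)$ whose range contains a non-zero finite-rank operator. Non-atomic versions appear in \cite{Bl2}. Derivations into dual Banach lattice modules are treated in \cite{Bl3}, under a spreading condition on $X$ and several conditions on the module. The last paper singles out the general problem of determining when all bounded homomorphisms from a Banach lattice algebra of regular operators into another Banach lattice algebra are regular. It also asks whether the quotients $\Lr(X)/\Ar(X)$, which escape its methods, are a true obstruction.

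Here we solve the general problem for the classical lattices, with an arbitrary Banach lattice algebra as codomain. The natural conclusion in this generality is \emph{preregularity}, that is, regularity as a map into the bidual of the codomain. It amounts to regularity when the codomain is a dual Banach lattice, or is $\Lr(Y)$ with $Y$ reflexive. For general codomains it cannot be strengthened (Remark~\ref{levi}). We obtain three main results.
\begin{itemize}
\item[--] If $\Ar(X)$ has a bounded approximate identity, every bounded homomorphism from $\Ar(X)$ is preregular (Theorem~\ref{approx}). Nothing else is assumed about $X$.
\item[--] Every homomorphism from $\Lr(X)$ is continuous and preregular if $X$ belongs to a class of lattices which we call divisible (Theorem~\ref{full}). This class contains $c_0$, all $\ell_p$ and $L_p[0,1]$, mixed-norm spaces, and all rearrangement invariant function spaces with non-trivial Boyd indices.
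\item[--] For $X=\ell_1\oplus\ell_q$, $c_0\oplus\ell_q$ $(1<q<\infty)$ or $\ell_1\oplus c_0$, and also for some reflexive $X$, there are bounded homomorphisms and derivations from $\Lr(X)$ that are not preregular (Theorem~\ref{counter}). They factor through $\Lr(X)/\Ar(X)$ in the case of derivations.
\end{itemize}
The first two results imply that bounded derivations from these algebras into \emph{any} dual Banach lattice module are regular. The third shows that the exponents allowed in the second are exactly the right ones, and that the quotients above are indeed an obstruction. Along the way we prove that all automorphisms of $\Lr(X)$ are inner when $X$ has the Levi property.

Preregularity plays here the part that complete boundedness plays in the similarity problem for $C^*$-algebras, and some of our ideas have their origin there. Our basic inequality combines Khintchine's inequality with a factorization into products. It is in the spirit of Haagerup's work \cite{Ha}, and of the use of square functions for Boolean algebras of projections by McCarthy \cite{Mc} and Gillespie \cite{Gi}. Divisibility is a lattice counterpart of the conditions that allow a von Neumann algebra to absorb matrix algebras (see \cite{Ha,Chr}). To exploit it we use explicit matrices with small $L_p\to L_q$ norm; for random matrices this phenomenon is studied in \cite{BGN}. We do not know whether the approximate identity is needed in the first result, nor whether the second holds for all reflexive symmetric sequence spaces.

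The paper is arranged as follows. Section~2 contains the terminology and two elementary lemmas. In Section~3 we prove the basic inequality and apply it to $C_0(\Omega)$ and to isomorphisms. Sections~4 and~5 deal with $\Ar(X)$ and $\Lr(X)$, respectively, and each ends with concrete cases. The counterexamples occupy Section~6.

\section{Background and terminology}

Scalars may be real or complex. We refer to \cite{Sc} and \cite{LT} for Banach lattices. The dual of $X$ is written $X'$, the adjoint of an operator $u$ is $u'$, and $p'$ is the exponent conjugate to $p$. For $x'\in X'$ and $x\in X$, the operator $z\mapsto x'(z)x$ is denoted by $x'\otimes x$.

A {\bf Banach lattice algebra} is a Banach lattice and a Banach algebra in which products of positive elements are positive. A {\bf Banach lattice module} over such an algebra is a Banach lattice and a Banach bimodule with the same positivity property. In both cases $|ab|\le|a||b|$. The dual of a Banach lattice module is again one. With the regular norm, $\Ar(X)$ is always a Banach lattice algebra, in which $|x'\otimes x|=|x'|\otimes|x|$. So is $\Lr(X)$ when $X$ is order complete (see \cite[Section~2]{Bl3}). Elements of these algebras are always given the regular norm, which for positive operators is the operator norm.

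A Banach lattice has the {\bf Levi property} if every norm-bounded, upward directed set of positive elements has a supremum. Dual Banach lattices have this property, and $\Lr(Y)$ has it whenever $Y$ does. For a linear map $T:E\to F$ between Banach lattices, let
\[
\rho(T):=\sup\Big\{\Big\|\sum_{k=1}^m|Tx_k|\Big\| : m\in\mathbb N,\ x_k\in E_+,\ \Big\|\sum_{k=1}^mx_k\Big\|\le1\Big\}.
\]
We call $T$ {\bf preregular} if $\rho(T)<\infty$ (cf.~\cite{Bi}).

\begin{lem}\label{prereg}
Every regular map $T:E\to F$ is preregular. The converse holds if $F$ has the Levi property, or if $E$ is the closed span of a family of pairwise disjoint positive vectors. In particular, $T$ is preregular if and only if it is regular as a map into $F''$.
\end{lem}

\begin{proof}
Positive maps are preregular, and hence so are their linear combinations. Suppose $\rho(T)<\infty$. For $x\in E_+$, the set $\{\sum_k|Tx_k| : x_k\ge0,\ \sum_kx_k=x\}$ is norm-bounded, and it is upward directed by the Riesz decomposition property. If $F$ has the Levi property, its supremum majorizes $|Tz|$ for $0\le z\le x$. The real and imaginary parts of $T$ are then order bounded maps into an order complete space, so they are regular. If instead $E$ is spanned by disjoint positive vectors $e_i$, then $e_i\mapsto|Te_i|$ extends to a positive operator of norm at most $\rho(T)$. This operator dominates the real and imaginary parts of $\pm T$.
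\end{proof}

We shall say that a Banach lattice algebra $\A$ has {\bf property (AR)} if every bounded homomorphism from $\A$ into a Banach lattice algebra is preregular. This property also governs derivations. Indeed, let $D:\A\to\X$ be a bounded derivation into a Banach lattice module. As noted in \cite{Bl3}, $\A\oplus\X$ is a Banach lattice algebra for the product $(a,x)(b,y):=(ab,ay+xb)$ and a multiple of the sum norm, and $a\mapsto(a,D(a))$ is a homomorphism. Thus, \emph{if $\A$ has {\rm (AR)}, then $D$ is preregular, and it is regular when $\X$ is a dual module.}

Since $\rho$ involves only the positive cone of the domain, it suffices to prove (AR) for real-linear homomorphisms defined on the real part of $\A$. In the proofs of Theorems~\ref{comm}, \ref{approx} and~\ref{full} we therefore take the domain to be real, while the codomain may be real or complex.

We identify the order ideal generated by a positive vector $y$ with a space $C(K)$, so that $y$ becomes the function $1$. We shall need the following result of Fremlin \cite{Fr}.
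\begin{itemize}
\item[(F)] If $G$ is a real Banach lattice and $\beta:C(L)\times C(K)\to G$ is bilinear and positive, there is a positive linear map $C(L\times K)\to G$ taking $g\otimes h$ to $\beta(g,h)$. It is a lattice homomorphism if $|\beta(g,h)|=\beta(|g|,|h|)$ for all $g,h$.
\end{itemize}

We close the section with a lemma that will serve as a substitute for band projections.

\begin{lem}\label{disj}
Let $x_1,\dots,x_m$ be positive vectors in a Banach lattice, with sum $y$, and let $N\in\mathbb N$. There are vectors $0\le x_{k,l}\le x_k$ $(k\le m,\ l\le N)$ such that
\[
0\le x_k-\frac1N\sum_{l=1}^Nx_{k,l}\le\frac{m+1}{N}\,y,
\]
and such that, for each $l$, the vectors $x_{1,l},\dots,x_{m,l}$ are non-negative combinations of one finite family of pairwise disjoint positive vectors.
\end{lem}

\begin{proof}
We work in the ideal $C(K)$ generated by $y$. Put $\Gamma_l:=N^{-1}\mathbb Z+lN^{-2}$ and $\psi_l(t):=\min\{1,2N^2\operatorname{dist}(t,\Gamma_l)\}$. For each real $t$, at most one of $\psi_1(t),\dots,\psi_N(t)$ differs from $1$. Hence the functions $h_l:=\prod_k\psi_l\circ x_k$ satisfy $0\le1-N^{-1}\sum_lh_l\le m/N$.

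Fix $l$. The components of $(\mathbb R\setminus\Gamma_l)^m$ are open cubes $W$ of side $1/N$. Let $z_W(s):=h_l(s)$ if $(x_1(s),\dots,x_m(s))\in W$, and $z_W(s):=0$ otherwise. These functions are continuous and pairwise disjoint, only finitely many are non-zero, and their sum is $h_l$. Set $x_{k,l}:=\sum_W\max\{0,\inf_{t\in W}t_k\}\,z_W$. Then $0\le h_lx_k-x_{k,l}\le1/N$, and the result follows.
\end{proof}

In particular, for a bounded map $T$ it is enough to take pairwise disjoint vectors in the definition of $\rho(T)$. Indeed, if $x_{k,l}=\sum_ic_{ki}z_i$ with the $z_i$ disjoint, and $c_i:=\sum_kc_{ki}$, then $\sum_k|Tx_{k,l}|\le\sum_i|T(c_iz_i)|$ and $\sum_ic_iz_i\le y$. One then averages over $l$ and lets $N\to\infty$.

\section{The commutative case}

We begin with algebras of continuous functions, where the mechanism behind our positive results is most easily seen.

\begin{thm}\label{comm}
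Let $\Omega$ be a locally compact space. Every bounded homomorphism $\Theta$ from $C_0(\Omega)$ into a Banach lattice algebra satisfies $\rho(\Theta)\le2\|\Theta\|^2$.
\end{thm}

The theorem rests on the next lemma. For a finite family $(u_i)$ in a normed space, we write $\nu(u_i):=\max_{\varepsilon_i=\pm1}\|\sum_i\varepsilon_iu_i\|$. Note that $\nu(u_i)=\|\sum_iu_i\|$ for positive elements of a Banach lattice.

\begin{lem}\label{key}
Let $\Theta:\A\to\B$ be a bounded homomorphism from a Banach algebra into a Banach lattice algebra. For finite families $(u_i)$, $(w_i)$ in $\A$,
\begin{equation}\label{two}
\Big\|\sum_i|\Theta(u_i)||\Theta(w_i)|\Big\|\le2\|\Theta\|^2\nu(u_i)\nu(w_i).
\end{equation}
If $(v_j)$, $(z_j)$ are two further finite families and $a\in\A$, then
\begin{equation}\label{five}
\Big\|\sum_{i,j}|\Theta(u_iw_i\,a\,v_jz_j)|\Big\|\le4\|\Theta\|^5\nu(u_i)\nu(w_i)\nu(v_j)\nu(z_j)\|a\|.
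\end{equation}
\end{lem}

\begin{proof}
Put $x_i:=\Theta(u_i)$ and $y_i:=\Theta(w_i)$. Let $f$ and $g$ be the averages of $|\sum_i\varepsilon_ix_i|$ and $|\sum_i\varepsilon_iy_i|$, respectively, over all choices of signs. These elements all lie in the ideal $C(K)$ generated by $\sum_i(|x_i|+|y_i|)$. Khintchine's inequality holds with constant $\sqrt2$ for real or complex coefficients \cite{LO}. Hence, for $s,t\in K$,
\[
\sum_i|x_i(s)||y_i(t)|\le\Big(\sum_i|x_i(s)|^2\Big)^{1/2}\Big(\sum_i|y_i(t)|^2\Big)^{1/2}\le2f(s)g(t).
\]
The product of $\B$ restricts to a positive bilinear map $C(K)\times C(K)\to\B$. By (F), it follows that $\sum_i|x_i||y_i|\le2fg$ in $\B$. As $\|f\|\le\|\Theta\|\nu(u_i)$ and $\|g\|\le\|\Theta\|\nu(w_i)$, this gives \eqref{two}. The sum in \eqref{five} is at most
\[
\Big(\sum_i|\Theta(u_i)||\Theta(w_i)|\Big)\,|\Theta(a)|\,\Big(\sum_j|\Theta(v_j)||\Theta(z_j)|\Big),
\]
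so \eqref{five} follows from \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comm}]
Let $f_i\ge0$ be pairwise disjoint with $\|\sum_if_i\|\le1$. Then $\nu(f_i^{1/2})\le1$, and we apply \eqref{two} with $u_i=w_i=f_i^{1/2}$.
\end{proof}

The same inequality describes the isomorphisms between algebras of regular operators. Order preserving automorphisms were determined by Sourour \cite{So}.

\begin{cor}
Let $X$ and $Y$ have the Levi property. Every algebra isomorphism $\Theta:\Lr(X)\to\Lr(Y)$ has the form $a\mapsto TaT^{-1}$, where $T:X\to Y$ and $T^{-1}$ are regular. In particular, every automorphism of $\Lr(X)$ is inner.
\end{cor}

\begin{proof}
An isomorphism between algebras of bounded operators that contain the finite-rank operators is implemented by a bounded invertible operator $T$ (see \cite{Ch}). By the closed graph theorem, $\Theta$ is bounded. Let $z_i\in X_+$ be pairwise disjoint with sum $z$, and let $P_i$ be the projection onto the band generated by $z_i$. Then $Tz_i=\Theta(P_i)^2Tz$, so $\sum_i|Tz_i|\le(\sum_i|\Theta(P_i)|^2)|Tz|$. By \eqref{two}, $\rho(T)\le2\|\Theta\|^2\|T\|$, and so $T$ is regular. The same argument applies to $T^{-1}$.
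\end{proof}

\section{The case of $\Ar(X)$}

In our first main result, $X$ need be neither atomic nor order complete.

\begin{thm}\label{approx}
Let $X$ be a Banach lattice such that $\Ar(X)$ has a two-sided approximate identity bounded by $\lambda$. Then every bounded homomorphism $\Theta$ from $\Ar(X)$ into a Banach lattice algebra satisfies
\[
\rho(\Theta)\le4\lambda^4\|\Theta\|^5.
\]
\end{thm}

Some preparation is needed. Let $u=\sum_lx_l'\otimes x_l$ have finite rank. Choose principal ideals $C(K)\subseteq X$ and $C(L)\subseteq X'$ containing the $x_l$ and the $x_l'$, together with any other finitely many given vectors. By (F), there is a lattice homomorphism $\Lambda:C(L\times K)\to\Ar(X)$ that takes the function $g\otimes h$ to the operator $g\otimes h$. We have $u=\Lambda(U)$, where $U:=\sum_lx_l'\otimes x_l\in C(L\times K)$.

In particular, $|u|=\Lambda(|U|)$. Using partitions of unity, $|U|$ can be uniformly approximated by sums of functions $g\otimes h$ with $g,h\ge0$. Every positive element of $\Ar(X)$ is a limit of such moduli $|u|$. It is therefore a norm limit of finite sums of operators $x'\otimes x$ with $x,x'\ge0$.

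\begin{lem}\label{local}
Let $z_1,\dots,z_n\in X_+$ be pairwise disjoint, let $u$ have finite rank and let $\delta>0$. There are finite-rank operators $u_1,\dots,u_n$ such that $\nu(u_i)\le\|u\|$ and
\[
\|u_iz_j-\delta_{ij}z_j\|\le\|uz_j-z_j\|+\delta\qquad(i,j\le n).
\]
The same holds for pairwise disjoint $z_1,\dots,z_n\in X'_+$, with $u_i'$ and $u'$ in place of $u_i$ and $u$ in the displayed inequality.
\end{lem}

\begin{proof}
Choose $C(K)$, as above, so that it contains the $z_j$, and let $y$ be its unit. For $N\in\mathbb N$, the functions $\varphi_i:=\min\{1,Nz_i\}$ are pairwise disjoint. Put $u_i:=\Lambda((1\otimes\varphi_i)U)$. For any signs $\varepsilon_i$ we have $|\sum_i\varepsilon_i\varphi_i|\le1$, and so $|\sum_i\varepsilon_iu_i|\le\Lambda(|U|)=|u|$. Moreover, $u_iz_j=\varphi_i\cdot uz_j$, whence
\[
|u_iz_j-\delta_{ij}z_j|\le|uz_j-z_j|+|\varphi_iz_j-\delta_{ij}z_j|\le|uz_j-z_j|+y/N.
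\]
It remains to take $N$ large. For the second statement, define the $\varphi_i$ in $C(L)$ and use $\varphi_i\otimes1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
We may assume that the approximate identity $(e_\alpha)$ consists of real finite-rank operators. Testing it on rank-one operators shows that $e_\alpha x\to x$ and $e_\alpha'x'\to x'$ in norm $(x\in X,\ x'\in X')$. Put $c:=4\lambda^4\|\Theta\|^5$.

Consider first an operator $b=\sum_{i,j}c_{ij}\,z_j'\otimes z_i$, where $c_{ij}\ge0$ and $(z_i)\subset X_+$, $(z_j')\subset X'_+$ are finite disjoint families. By Lemma~\ref{local}, there are families $(u_i)$ and $(v_j)$ with $\nu(u_i),\nu(v_j)\le\lambda$, such that $u_iz_k$ and $v_j'z_l'$ are as close as we wish to $\delta_{ik}z_k$ and $\delta_{jl}z_l'$. Then
\[
u_i^2\,b\,v_j^2=\sum_{k,l}c_{kl}\,\big((v_j')^2z_l'\big)\otimes\big(u_i^2z_k\big)
\]
is as close as we wish to $c_{ij}\,z_j'\otimes z_i$. Passing to the limit in \eqref{five}, we obtain
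\begin{equation}\label{grid}
\Big\|\sum_{i,j}c_{ij}|\Theta(z_j'\otimes z_i)|\Big\|\le c\|b\|.
\end{equation}

Next, let $a=\sum_{k=1}^mx_k'\otimes x_k$, with all $x_k$ and $x_k'$ positive. Lemma~\ref{disj}, applied in $X$ and in $X'$, gives vectors $x_{k,l}$ and $x'_{k,l'}$ $(l,l'\le N)$. For fixed $l$ and $l'$, the operator $b:=\sum_kx'_{k,l'}\otimes x_{k,l}$ is of the kind just considered, and $0\le b\le a$. Expanding each summand and using \eqref{grid}, we find that
\[
\Big\|\sum_k|\Theta(x'_{k,l'}\otimes x_{k,l})|\Big\|\le c\|a\|.
\]
Averaging over $l$ and $l'$, and letting $N\to\infty$, yields $\|\sum_k|\Theta(x_k'\otimes x_k)|\|\le c\|a\|$.

Finally, given positive $a_1,\dots,a_m\in\Ar(X)$, approximate each $a_k$ by a sum of positive rank-one operators. The last estimate and the triangle inequality give $\|\sum_k|\Theta(a_k)|\|\le c\|\sum_ka_k\|$.
\end{proof}

We now record some cases to which the theorem applies.

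\begin{cor}\label{approxcor}
Let $\Theta$ be a bounded homomorphism from $\Ar(X)$ into a Banach lattice algebra $F$, or a bounded derivation from $\Ar(X)$ into a Banach lattice module $F$. Then $\Theta$ is regular in each of the following situations:
\begin{itemize}
\item[i)] $X$ has a shrinking basis of pairwise disjoint positive vectors;
\item[ii)] $F$ has the Levi property, and there is a bounded net of positive finite-rank operators on $X$ that converges strongly to the identity, as does the net of adjoints.
\end{itemize}
\end{cor}

\begin{proof}
The basis projections in (i), and the given net in (ii), form a bounded approximate identity for $\Ar(X)$. In case (i), $\Ar(X)$ is the closed span of the matrix units, which are positive and pairwise disjoint. Now apply Theorem~\ref{approx} and Lemma~\ref{prereg}.
\end{proof}

Conditional expectations provide a net as in (ii) for $L_p[0,1]$ $(1\le p\le\infty)$ and for all reflexive rearrangement invariant function spaces. Corollary~\ref{approxcor} also contains \cite[Corollaries~3.10 and~4.4]{Bl3}, and shows that the conditions imposed there on the module, and the spreading condition on $X$, can all be dropped.

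\begin{rem}\label{levi}
The Levi property cannot be omitted from (ii). Let $\A:=\Ar(L_2[0,1])$, let $(r_n)$ be the Rademacher functions and put $w_n:=r_n\otimes r_n$. Since $(r_n)$ is weakly null, $D(a):=(w_na-aw_n)_n$ defines a bounded derivation into $c_0(\A)$. The operators $a_n:=1\otimes r_n$ all have modulus $1\otimes1$, while the $n$-th coordinate of $D(a_n)$ is $a_n$. So $D$ is not order bounded, and neither is the associated homomorphism.
\end{rem}

\section{The case of $\Lr(X)$}

A regular operator cannot in general be approximated by finite matrices, so a different argument is required for $\Lr(X)$. We shall encode an arbitrary decomposition of a positive operator in the blocks of a single operator matrix of comparable norm. For this, $X$ must contain suitably placed copies of itself.

For $x_1,\dots,x_n$ in a Banach lattice, put
\[
M_p(x_t):=\Big(\frac1n\sum_{t=1}^n|x_t|^p\Big)^{1/p}\quad(1\le p<\infty),\qquad M_\infty(x_t):=\bigvee_{t=1}^n|x_t|.
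\]
Homogeneous inequalities between such expressions hold in every Banach lattice if they hold for scalars. Also, $M_p(ax_t)\le aM_p(x_t)$ for every positive operator $a$ (see \cite[Section~1.d]{LT}).

Let $1\le p\le q\le\infty$. We call an order complete Banach lattice $X$ {\bf $(p,q)$-divisible}, with constant $C$, if for every $n$ there are positive operators $S_1,\dots,S_n,R_1,\dots,R_n$ on $X$ such that
\begin{gather}
R_sS_t=\delta_{st}\,\id_X,\qquad\Big\|\sum_tS_tR_t\Big\|\le C,\label{D1}\\
\Big\|\sum_tS_tx_t\Big\|\le C\|M_q(x_t)\|,\qquad\|M_p(R_tx)\|\le C\|x\|,\label{D2}
\end{gather}
for all real $x,x_1,\dots,x_n\in X$. The condition is preserved if $p$ is decreased or $q$ is increased. We call $X$ {\bf divisible} if it is $(p,q)$-divisible with either $p=q$ or $1<p<q<\infty$.

\begin{thm}\label{full}
Let $X$ be divisible with constant $C$. Then every homomorphism $\Theta$ from $\Lr(X)$ into a Banach lattice algebra is bounded, and
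\[
\rho(\Theta)\le4C^6\|\Theta\|^5.
\]
\end{thm}

The encoding will be provided by the following colouring. We write $\mathbb Z_m$ for the integers modulo $m$.

\begin{lem}\label{colour}
Let $m$ be a prime, $d\in\mathbb N$, $1<p\le2$ and $q=p'$. Put $V:=\mathbb Z_m^{d+1}$ and $n:=|V|$, and define
\[
\chi:V\times V\to\mathbb Z_m,\qquad\chi(s,t):=s_0+s_1t_1+\dots+s_dt_d.
\]
Then $\chi$ takes each value $n^2/m$ times. For $k\in\mathbb Z_m$, let $w_k(s,t):=m-1$ if $\chi(s,t)=k$, and $w_k(s,t):=-1$ otherwise. Then, for all scalars $(f_t)_{t\in V}$,
\[
M_q\Big(\frac1n\sum_tw_k(s,t)f_t\Big)\le m^{1-d/q}M_p(f_t),
\]
where the mean on the left is taken over $s\in V$.
\end{lem}

\begin{proof}
The first claim is seen by varying $s_0$. With $\zeta:=e^{2\pi i/m}$, we have $w_k(s,t)=\sum_{j=1}^{m-1}\zeta^{j(\chi(s,t)-k)}$. Give $V$ its uniform probability. Each summand is the kernel of an operator of norm $1$ from $L_1(V)$ to $L_\infty(V)$. Since $j$ is invertible in $\mathbb Z_m$, Parseval's identity on $\mathbb Z_m^d$ shows that this operator has norm at most $m^{-d/2}$ on $L_2(V)$. By the Riesz--Thorin theorem, its norm from $L_p(V)$ to $L_q(V)$ is at most $m^{-d/q}$.
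\end{proof}

\begin{proof}[Proof of Theorem~\ref{full}]
We divide the argument into three steps.

\smallskip
$\bullet$ \emph{Boundedness of $\Theta$:} This is Johnson's argument \cite{Jo}. Take $n=2$ in \eqref{D1}, and set $U_j:=S_1^jS_2$ and $V_j:=R_2R_1^j$. Then $V_iU_j=\delta_{ij}\id_X$. If $\Theta$ were unbounded, we could choose $a_j$ with $\|U_ja_jV_j\|\le2^{-j}$ and $\|\Theta(a_j)\|>j\|\Theta(V_j)\|\|\Theta(U_j)\|$. The operator $a:=\sum_jU_ja_jV_j$ satisfies $V_jaU_j=a_j$. Hence $\|\Theta(a)\|>j$ for all $j$, which is absurd.

\smallskip
$\bullet$ \emph{Reduction to a single operator:} Let $(a_k)_{k\in\mathbb Z_m}$ be positive operators whose sum $a$ has norm at most $1$. By adding zeros, we may assume that $m$ is prime. Let $V$ be a set with $n$ elements, and let $\chi:V\times V\to\mathbb Z_m$ take each value $n^2/m$ times. Choose $(S_t)_{t\in V}$ and $(R_t)_{t\in V}$ as in \eqref{D1} and \eqref{D2}, put $P_t:=S_tR_t$, and define the positive operator
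\[
b:=\frac mn\sum_{s,t\in V}S_s\,a_{\chi(s,t)}\,R_t.
\]
By \eqref{D1}, $R_sP_s\,b\,P_tS_t=R_sbS_t=(m/n)a_{\chi(s,t)}$. Therefore,
\[
n\sum_k|\Theta(a_k)|=\sum_{s,t}|\Theta(R_sP_s\,b\,P_tS_t)|.
\]
From \eqref{D1} and \eqref{D2} we have $\nu(P_t)\le C$, $\nu(S_t)\le C$ and $\nu(R_s)\le Cn$. So \eqref{five} gives
\[
\Big\|\sum_k|\Theta(a_k)|\Big\|\le4C^4\|\Theta\|^5\|b\|.
\]
It remains to show that, for every $\delta>0$, one can choose $\chi$ so that $\|b\|\le C^2(1+\delta)$.

\smallskip
$\bullet$ \emph{The choice of $\chi$:} Let $x\in X_+$ and put $\bar x:=n^{-1}\sum_tR_tx$, so that $\|\bar x\|\le C\|x\|$.

If $p=q=1$, take $V:=\mathbb Z_m$ and $\chi(s,t):=s$. Then $bx=\sum_sS_s(ma_s\bar x)$ and $M_1(ma_s\bar x)=a\bar x$, so $\|bx\|\le C^2\|x\|$.

If $p=q=\infty$, take $V:=\mathbb Z_m$ and $\chi(s,t):=t$. Then $bx=\sum_sS_s\sum_ta_tR_tx\le\sum_sS_s\,aM_\infty(R_tx)$, so again $\|bx\|\le C^2\|x\|$.

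In the remaining case, $1<p\le q<\infty$, we may assume that $p\le2$ and $q=p'$. Take $V$ and $\chi$ from Lemma~\ref{colour}, and put $y_{k,s}:=n^{-1}\sum_tw_k(s,t)R_tx$. Since $1+w_k$ is $m$ times the indicator function of $\{\chi=k\}$,
\[
bx=\sum_sS_s\,a\bar x+\sum_k\sum_sS_s\,a_ky_{k,s}.
\]
The first term has norm at most $C^2\|x\|$. For each $k$, taking means over $s$, we have
\[
M_q(a_ky_{k,s})\le a_kM_q(y_{k,s})\le m^{1-d/q}\,aM_p(R_tx).
\]
Hence, by \eqref{D2}, $\|bx\|\le C^2(1+m^{2-d/q})\|x\|$. As $d$ is arbitrary, the proof is complete.
\end{proof}

The next proposition shows that divisibility is a common property. Rearrangement invariant function spaces are understood as in \cite{LT}, on $I=[0,1]$ or $I=[0,\infty)$.

\begin{prop}\label{examples}
\leavevmode
\begin{itemize}
\item[i)] The spaces $\ell_p$ and $L_p(I)$ are $(p,p)$-divisible $(1\le p\le\infty)$, and $c_0$ is $(\infty,\infty)$-divisible. For $p<\infty$ and any K\"othe function space $G$, the mixed-norm spaces $G(\ell_p)$ and $G(L_p(I))$ are $(p,p)$-divisible.
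\item[ii)] A rearrangement invariant function space $X$ is $(p,q)$-divisible whenever its Boyd indices satisfy $1<p<p_X\le q_X<q<\infty$.
\item[iii)] A $1$-unconditional sum of lattices that are $(p,q)$-divisible with constant $C$ is $(p,q)$-divisible with constant $C$.
\end{itemize}
\end{prop}

\begin{proof}
Each space $X$ in (i) is isometrically lattice isomorphic to $X^n$ with the norm $\|M_p(x_t)\|$. The coordinate injections and projections then satisfy \eqref{D1} and \eqref{D2} with $C=1$. For (iii), let the operators act in each summand separately.

For (ii) we use Boyd's theorem \cite[Theorem~2.b.11]{LT}: if $1\le r_0<p_X\le q_X<r_1\le\infty$, an operator that is contractive on $L_{r_0}$ and on $L_{r_1}$ is bounded on $X$, with a bound depending only on $X$, $r_0$ and $r_1$. By means of a measure isomorphism, we identify $X$ with the corresponding space on $I\times[0,1]$. Split $[0,1]$ into intervals $\Delta_1,\dots,\Delta_n$ of equal length, and define
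\[
(S_tx)(\omega,\theta):=x(\omega)1_{\Delta_t}(\theta),\qquad(R_tf)(\omega):=n\int_{\Delta_t}f(\omega,\theta)\,d\theta.
\]
Then $R_sS_t=\delta_{st}\id_X$, and $\sum_tS_tR_t$ is a conditional expectation. This gives \eqref{D1}.

Given $x_1,\dots,x_n$, put $g:=M_q(x_t)$ and $\varphi_t:=x_t/g$, with $0/0:=0$. The operator $h\mapsto\sum_tS_t(\varphi_th)$ is contractive on $L_1$ and on $L_q$, and it takes $g$ to $\sum_tS_tx_t$. Given $f$, choose measurable functions $\psi_t$ on $I$ with $M_{p'}(\psi_t)\le1$ and $n^{-1}\sum_t\psi_tR_tf=M_p(R_tf)$. The operator $h\mapsto n^{-1}\sum_t\psi_tR_th$ is contractive on $L_p$ and on $L_\infty$, and it takes $f$ to $M_p(R_tf)$. Boyd's theorem now gives \eqref{D2}, with a constant independent of $n$.
\end{proof}

We finish the section by passing to ideals and quotients.

\begin{cor}\label{ideals}
Let $X$ be divisible and let $\mathcal J$ be a closed algebra ideal of $\Lr(X)$.
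\begin{itemize}
\item[i)] If $\mathcal J$ is a Riesz subspace and has a bounded approximate identity, then $\mathcal J$ has {\rm (AR)}.
\item[ii)] If $\mathcal J$ is an order ideal, then $\Lr(X)/\mathcal J$ has {\rm (AR)}.
\end{itemize}
In particular, bounded derivations from these algebras into dual Banach lattice modules are regular.
\end{cor}

\begin{proof}
(i) Let $\Theta:\mathcal J\to\B$ be a bounded homomorphism, and let $(e_\alpha)$ be the approximate identity. Give $\B''$ the Arens product that is weak*-continuous in the right-hand variable. It is a Banach lattice algebra, because $\B_+$ is weak*-dense in $\B''_+$. For $f\in\Lr(X)$, put $\widetilde\Theta(f):=w^*\text{-}\lim_\alpha\Theta(fe_\alpha)$, the limit being taken along a fixed ultrafilter refining the order filter. Then $\widetilde\Theta$ extends $\Theta$, and $\widetilde\Theta(f)\Theta(a)=\Theta(fa)$ for $a\in\mathcal J$. Taking $a=ge_\alpha$ and passing to the limit shows that $\widetilde\Theta$ is a homomorphism. By Theorem~\ref{full}, $\rho(\Theta)\le\rho(\widetilde\Theta)<\infty$.

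(ii) Let $\pi$ be the quotient map, and let $c_k\ge0$ satisfy $\|\sum_kc_k\|<1$. Choose positive lifts $b_k$ of the $c_k$, and a positive lift $b$ of their sum with $\|b\|<1$. Write $b\wedge\sum_kb_k=\sum_ka_k$ with $0\le a_k\le b_k$. Then $\pi(a_k)=c_k$ and $\|\sum_ka_k\|<1$. Hence $\rho(\Theta)\le\rho(\Theta\circ\pi)$ for every homomorphism $\Theta$ on the quotient.
\end{proof}

\section{The exceptional cases}

In this last section we show that $\Lr(X)$ can fail (AR), even for very simple $X$. We write $\mathsf T$ for Tsirelson's space, in the Figiel--Johnson form. It is reflexive, and its unit vectors form a normalized $1$-unconditional basis. By a theorem of Casazza and Odell (see \cite[Chapter~V]{CS}), there is a constant $\kappa$ such that
\begin{equation}\label{ts}
\sum_{t=1}^n\|x_t\|\le\kappa\Big\|\sum_{t=1}^nx_t\Big\|
\end{equation}
whenever $x_1,\dots,x_n\in\mathsf T$ are pairwise disjoint and supported in $[n,\infty)$. Of course, \eqref{ts} also holds in $\ell_1$.

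\begin{thm}\label{counter}
Let $1<q<\infty$, and let $X$ be one of the lattices
\[
\ell_1\oplus c_0,\qquad\ell_1\oplus\ell_q,\qquad c_0\oplus\ell_q,\qquad\mathsf T\oplus\ell_q.
\]
There are a Banach lattice $\Lr(X)$-module $\X$, annihilated by $\Ar(X)$, and a bounded derivation $D:\Lr(X)\to\X'$ that vanishes on $\Ar(X)$ and is not regular.
\end{thm}

The lattice $c_0\oplus\ell_q$ will be handled by duality at the end. Until then, $X=E\oplus F$ with the sum norm. Here $E$ is $\ell_1$ or $\mathsf T$, with basis $(e_j)$, and $F$ is $\ell_q$ or $c_0$. In the latter case we put $q:=\infty$, so that always $F'=\ell_{q'}$. We work with real scalars; the complex case follows by complexification.

\begin{lem}\label{Efacts}
\leavevmode
\begin{itemize}
\item[i)] If $c_1,\dots,c_n$ are positive operators on $E$, then $\limsup_j\sum_t\|c_te_j\|\le\kappa\|\sum_tc_t\|$.
\item[ii)] Every bounded operator from $F$ to $E$ is compact.
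\item[iii)] Let $m\ge2$ and $J_N:=\mathbb N\cap[m^N,2m^N)$ $(N\ge1)$. For $x\in E$, put $\alpha_N:=\sum_{j\in J_N}|x(j)|$. Then $\|(\alpha_N)\|_q\le K\|x\|$, where $K$ depends only on $\kappa$ and $q$.
\end{itemize}
\end{lem}

\begin{proof}
(i) This is clear for $\ell_1$. In $\mathsf T$, we first note that \eqref{ts} holds for all positive $x_1,\dots,x_n$ supported in $[n,\infty)$. We may assume that their sum $x$ is finitely supported. Partition its support at random into sets $A_1,\dots,A_n$, putting $j$ in $A_t$ with probability $x_t(j)/x(j)$. Then $x_t$ is the expectation of $x1_{A_t}$, and the claim follows by convexity. Since $(e_j)$ is weakly null, the first $n$ coordinates of each $c_te_j$ tend to $0$, and (i) follows.

(ii) If $u:F\to E$ is not compact, there are $\delta>0$ and a normalized block sequence $(f_i)$ in $F$ with $\|uf_i\|\ge\delta$. The sequence $(uf_i)$ is weakly null. So for each $n$ we can find $n$ of its terms as close as we wish to disjoint vectors supported in $[n,\infty)$. By \eqref{ts}, $n\delta\le\kappa\|u\|n^{1/q}$, which fails for large $n$.

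(iii) By \eqref{ts}, $\alpha_N\le\kappa\|x1_{J_N}\|$. Applying \eqref{ts} again, the sum of any $n$ of the $\alpha_N$ with $N\ge n$ is at most $\kappa^2\|x\|$. Among any $2n$ indices, at least $n$ satisfy $N\ge n$. The decreasing rearrangement of $(\alpha_N)$ therefore satisfies $\alpha_1^*\le\kappa\|x\|$ and $\alpha^*_{2n}\le\kappa^2\|x\|/n$. Since $q>1$, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Put $\A:=\Lr(X)$, and let $P$ and $Q$ be the band projections onto $E$ and $F$. Fix a power $m\ge2$ of $2$. We shall construct a derivation $D_m$ such that $\|D_m\|\to0$ as $m\to\infty$, while $\rho(D_m)$ stays bounded away from $0$.

\smallskip
$\bullet$ \emph{The functionals $\tau_k$:} Choose pairwise disjoint sets $I_N\subset\mathbb N$ with $|I_N|=N$. Identify the set $J_N$ of Lemma~\ref{Efacts}(iii) with the set of all maps $\sigma:I_N\to\{1,\dots,m\}$. For $\sigma\in J_N$ and $k\le m$, let
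\[
x_\sigma^k:=N^{-1/q}1_{\sigma^{-1}(k)}\in F,\qquad y_\sigma^k:=N^{-1/q'}1_{\sigma^{-1}(k)}\in F'.
\]
The sums $x_N:=\sum_kx_\sigma^k$ and $y_N:=\sum_ky_\sigma^k$ are unit vectors depending only on $N$.

Call a set $S\subseteq\bigcup_NJ_N$ large if $|S\cap J_N|/|J_N|\to1$. The large sets form a filter. We write $\lim_\sigma$ for the limit along a fixed ultrafilter containing it. Define positive functionals on $\A$ by
\[
\tau_k(a):=\lim_\sigma\langle y_\sigma^k,ae_\sigma\rangle\qquad(k\le m),
\]
and put $\tau:=(\tau_1,\dots,\tau_m):\A\to\mathbb R^m$. We have $\|\sum_k\tau_k\|\le1$. Also, $\tau$ vanishes on compact operators, since $y_\sigma^k\to0$ weak*.

\smallskip
$\bullet$ \emph{A concentration estimate:} We claim that if $b^1,\dots,b^m$ are positive operators on $F'$ with $\|\sum_kb^k\|\le1$, then
\begin{equation}\label{conc}
\lim_\sigma\Big\|\sum_kb^ky_\sigma^k\Big\|\le m^{-1/q'}.
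\end{equation}
Fix $N$, and let $\sigma$ be uniformly distributed on $J_N$. Put $z_\sigma:=\sum_kb^ky_\sigma^k$, $z:=\sum_kb^ky_N$ and $g:=z^{q'-1}$ (with $g:=1$ if $q'=1$). Then $\|g\|_q\le1$ and $0\le z_\sigma\le z$. Writing $(f_i)$ for the basis of $F'$, we obtain
\[
\|z_\sigma\|^{q'}\le\langle g,z_\sigma\rangle=\sum_{i\in I_N}\xi_i,\qquad\xi_i:=N^{-1/q'}\langle g,b^{\sigma(i)}f_i\rangle.
\]
The $\xi_i$ are independent and take values in $[0,N^{-1/q'}]$. Their sum has mean $\langle g,z\rangle/m\le1/m$, and hence variance at most $N^{-1/q'}$. By Chebyshev's inequality, the set $\{\sigma:\|z_\sigma\|^{q'}\le1/m+\delta\}$ is large for every $\delta>0$. This proves \eqref{conc}.

\smallskip
$\bullet$ \emph{The module $\Y_m$ and the derivation $D_m$:} Let $L_1^m$ be $\mathbb R^m$ with the norm $m^{-1}\sum_l|v_l|$. The Banach lattice $\Lr(\A,\Lr(\A,L_1^m))$ consists of bilinear maps $y:\A\times\A\to L_1^m$. By the Riesz--Kantorovich formula, its norm is
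\[
\|y\|=\sup\Big\{\sum_{s,t}\|y(b_s,c_t)\| : b_s,c_t\in\A_+,\ \Big\|\sum_sb_s\Big\|\le1,\ \Big\|\sum_tc_t\Big\|\le1\Big\},
\]
all families being finite. Let $\Y_m$ consist of those $y$ that vanish when either variable lies in $\Ar(X)$. Since $X$ has a basis of atoms, $\Ar(X)$ is an order ideal of $\A$, as well as an algebra ideal. So $\Y_m$ is a closed order ideal, and the contractive actions
\[
(ay)(b,c):=y(ba,c),\qquad(ya)(b,c):=y(b,ac)
\]
make it a Banach lattice $\A$-module annihilated by $\Ar(X)$.

Let $H$ be an $m\times m$ matrix with entries $\pm1$ and orthogonal columns. Define $y_0\in\Y_m$ by $y_0(b,c):=H\tau(bPc)$, and put $D_m(a):=ay_0-y_0a$. This is a derivation that vanishes on $\Ar(X)$. Now $aP-Pa=QaP-PaQ$, and $PaQ$ is compact by Lemma~\ref{Efacts}(ii). Consequently,
\[
D_m(a)(b,c)=H\tau(bQaPc)\qquad(a,b,c\in\A).
\]

\smallskip
$\bullet$ \emph{The norm of $D_m$:} Let $\|a\|\le1$, and let $(b_s)$ and $(c_t)$ be as in the formula for $\|y\|$. Put $v_{st}:=\tau(b_sQ|a|Pc_t)$. Since $\|\sum_k\tau_k\|\le1$, we have $\sum_{s,t}\|v_{st}\|_1\le1$.

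Let $k(s,t)$ be the index of a largest coordinate of $v_{st}$. For fixed $t$, let $b^k$ be the sum of the operators $(Qb_sQ)'$ over those $s$ with $k(s,t)=k$, regarded as an operator on $F'$. By \eqref{conc},
\[
\sum_s\|v_{st}\|_\infty=\lim_\sigma\Big\langle\sum_kb^ky_\sigma^k,\,|a|Pc_te_\sigma\Big\rangle\le m^{-1/q'}\lim_\sigma\|Pc_te_\sigma\|.
\]
Summing over $t$ and using Lemma~\ref{Efacts}(i), we get $\sum_{s,t}\|v_{st}\|_\infty\le\kappa m^{-1/q'}$.

For $v\in\mathbb R^m$ we have $\|Hv\|_{L_1^m}\le\|v\|_2\le\|v\|_1^{1/2}\|v\|_\infty^{1/2}$. As $|\tau(b_sQaPc_t)|\le v_{st}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{upper}
\|D_m\|\le\kappa^{1/2}m^{-1/(2q')}.
\end{equation}

\smallskip
$\bullet$ \emph{The size of $\rho(D_m)$:} Define $a_k$ by $a_ke_\sigma:=x_\sigma^k$ for $\sigma\in\bigcup_NJ_N$, and let it vanish on all other basis vectors of $X$. The sum $\sum_ka_k$ takes $e_\sigma$ to $x_N$ for $\sigma\in J_N$. By Lemma~\ref{Efacts}(iii), the $a_k$ are positive elements of $\A$ and $\|\sum_ka_k\|\le K$.

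We have $\tau_l(a_k)=\delta_{kl}\theta_k$, where $\theta_k:=\lim_\sigma|\sigma^{-1}(k)|/N$ and $\sum_k\theta_k=1$. So $D_m(a_k)(\id_X,\id_X)$ is $\theta_k$ times the $k$-th column of $H$. It follows that
\begin{equation}\label{lower}
\Big\|\sum_k|D_m(a_k)|\Big\|\ge\Big\|\sum_k\theta_k(1,\dots,1)\Big\|_{L_1^m}=1,
\end{equation}
and hence $\rho(D_m)\ge1/K$.

\smallskip
$\bullet$ \emph{The derivation $D$:} Let $\Y$ be the $\ell_\infty$-sum of the modules $\Y_m$, for $m=2,4,8,\dots$, and put $D(a):=(m^{1/(2q')}D_m(a))_m$. By \eqref{upper}, $D$ is a bounded derivation, and by \eqref{lower}, $\rho(D)=\infty$. With $\X:=\Y'$, Lemma~\ref{prereg} shows that $D$ is not regular as a map into $\X'=\Y''$.

It remains to treat $Z:=c_0\oplus\ell_{q'}$ with $1<q<\infty$, whose dual, for the maximum norm on $Z$, is $X=\ell_1\oplus\ell_q$. The map $a\mapsto a'$ is a positive contractive anti-homomorphism from $\Lr(Z)$ to $\Lr(X)$, and it takes $\Ar(Z)$ into $\Ar(X)$. So $a\mapsto D(a')$ is a bounded derivation into $\Y$, once the two actions are composed with this map and interchanged. Each $a_k$ above is the adjoint of the positive operator $z\mapsto\sum_\sigma\langle z,x_\sigma^k\rangle e_\sigma$ from $\ell_{q'}$ to $c_0$. Therefore \eqref{lower} shows that this derivation is not preregular either, and we conclude as before.
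\end{proof}

Together with the results of Section~5, the theorem settles the case of sums of two classical sequence spaces.

\begin{cor}
Let $1\le p\le q\le\infty$ and $X:=\ell_p\oplus\ell_q$, where $\ell_\infty$ is to be read as $c_0$. The following are equivalent:
\begin{itemize}
\item[i)] every homomorphism from $\Lr(X)$ into a Banach lattice algebra is preregular;
\item[ii)] every bounded derivation from $\Lr(X)$ into a dual Banach lattice module is regular;
\item[iii)] either $p=q$, or $1<p<q<\infty$.
\end{itemize}
\end{cor}

\begin{proof}
By Proposition~\ref{examples}, $X$ is $(p,q)$-divisible, so (iii) implies (i) by Theorem~\ref{full}. That (i) implies (ii) was seen in Section~2. Theorem~\ref{counter} shows that (ii) implies (iii).
\end{proof}

In particular, Theorem~\ref{full} fails for every pair $(p,q)$ excluded by the definition of divisibility.

\begin{rem}
The derivation of Theorem~\ref{counter} induces a bounded non-regular derivation on $\Lr(X)/\Ar(X)$. It also vanishes on all the projections onto atoms. So the criterion of \cite[Theorem~3.1]{Bl3}, which tests regularity on these projections, fails for modules over this quotient. This answers the question raised after that theorem. For the reflexive lattice $X=\mathsf T\oplus\ell_2$, the ideal $\Ar(X)$ has (AR) by Theorem~\ref{approx}, whereas neither $\Lr(X)$ nor $\Lr(X)/\Ar(X)$ has it.
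\end{rem}

\end{document}
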